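\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{prp}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prob}[tm]{Problem}
\newcommand{\Cover}{\textsc{Cover}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Covering with a forbidden submatrix, and domination in strong comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $0,1$-matrix $F$, whether the set covering problem remains NP-hard on
matrices that avoid $F$ as an ordered submatrix. Call $F$ {\em tame} if it has at most two $1$'s,
or has exactly three $1$'s which either are not in monotone position, or fill three consecutive
positions of a column, or fill three positions of a contiguous two-by-two block. If $F$ is not
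tame, the problem is NP-hard, even with unit weights. If $F$ is tame, the weighted problem is
solvable in polynomial time, except for one explicit family of matrices $F$, for which we give a
quasi-polynomial algorithm. For matrices $F$ without zero rows or columns there is no exception.

The tractable classes include the totally balanced matrices and the $Slash$-free matrices, as well
as several new classes, such as the matrices avoiding the permutation $132$. We also show that
weighted domination is solvable in polynomial time for strong comparability graphs, which answers
a question of Hell, Huang and Lin.
\end{abstract}

\section{Introduction}

A hard optimization problem often becomes easy once the rows and columns of its matrix are ordered
so that some small submatrix does not occur. This is a principal reason for the interest in such
orderings, see for instance \cite{bd,farber,hhl,hks,krw}. The basic example is the covering problem.

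A $0,1$-matrix $M$ is {\em $F$-free} if $F$ cannot be obtained from $M$ by deleting rows and
columns. Thus the order of the rows and columns matters, and both the $0$'s and the $1$'s of $F$
must be matched. A column $c$ {\em covers} a row $r$ if $M(r,c)=1$, and a {\em cover} of $M$ is a
set of columns that together cover all rows. For a fixed $F$, the problem $\Cover(F)$ is the
following: given an $F$-free matrix without zero rows, and non-negative rational weights $w$ on its
columns, find a cover of minimum weight.

The best known case is that of the matrix
$\Gamma=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$. Up to ordering, the
$\Gamma$-free matrices are the totally balanced matrices.

\begin{tm}\cite{hks}\label{gamma}
The problem $\Cover(\Gamma)$ is solvable in polynomial time.\qed
\end{tm}

In graph terms, this is why domination is polynomial for strongly chordal graphs \cite{farber}.

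A second classical case is that of the identity matrix $I_2$ or, after reversing the rows, of
$Slash=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. The $I_2$-free matrices were
studied for the sake of the plant location problem \cite{bd,krw}. Hell, Huang and Lin \cite{hhl}
introduced the {\em strong comparability graphs}, which are the irreflexive graphs whose adjacency
matrix is $I_2$-free for some ordering of the vertices. They gave a polynomial-time recognition
algorithm, and asked for the complexity of domination in this class.

A third case comes from geometry.

\begin{tm}\cite{cg}\label{chan}
A minimum weight cover of a set of points by pseudo-disks, chosen from a given family of
pseudo-disks with a common point, can be found in polynomial time.\qed
\end{tm}

By \cite{akp,kp}, the point versus pseudo-disk incidence matrices in this theorem are, up to
ordering, precisely the matrices avoiding the first of the three matrices
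\[
V=\begin{bmatrix}1&0\\0&1\\1&0\end{bmatrix},\qquad
Z=\begin{bmatrix}1&0&0\\0&0&1\\0&1&0\end{bmatrix},\qquad
H=\begin{bmatrix}1&0&1\\0&1&0\end{bmatrix}.
\]
Other familiar cases are the consecutive ones property, where $F=[1\ 0\ 1]$ or its transpose, and
the edge cover problem, where $F$ is the column $U=[1\ 1\ 1]^T$.

The aim of this paper is to find {\em all} matrices $F$ whose exclusion makes covering tractable.
We show that they are the tame matrices described in the abstract (Theorem \ref{main}). Up to
reversing the rows or the columns, the maximal cases are $\Gamma$ and $U$ surrounded by zero rows
and columns, and $V$, $Z$, $H$ with zero rows and columns inserted anywhere. The boundary is
delicate. A single zero row or column inserted inside $\Gamma$ makes the problem NP-hard, while
$V$, $Z$ and $H$ tolerate any number of them.

Our algorithms are polynomial with one exception. When zero rows or columns are inserted
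{\em inside} $H$, we only obtain the bound $n^{O(\log^2n)}$. This rules out NP-hardness unless all
problems in NP have quasi-polynomial algorithms, but it leaves membership in P open. The degrees of
our polynomials depend on $F$, and we have not tried to minimize them.

To our knowledge the algorithms for $Z$ and $H$, and those for $V$, $Z$, $H$ with inserted zero
rows and columns, are new. The one for $H$ solves the hitting set counterpart of Theorem
\ref{chan}. The closest classification we know is that of Bieli\'nski, Piecyk and
Rz\k{a}\.zewski \cite{bpr}, for independent sets in ordered graphs with one forbidden induced
subgraph.

Finally, we answer the question of \cite{hhl}: weighted domination is polynomial for strong
comparability graphs (Theorem \ref{dom}). This needs its own argument, because the matrix to be
covered is the adjacency matrix with $1$'s added on the diagonal, and that matrix need not be
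$I_2$-free.

\section{Tame matrices and three tools}

Rows are numbered from top to bottom and columns from left to right, and $n$ is the total number of
rows and columns of $M$. Constants may depend on $F$. A {\em line} is a row or a column. We write
$N(D)$ for the set of rows covered by a set $D$ of columns. An {\em $S$-column} of a row is a
column of the set $S$ that covers it. If $S$ is an inclusion-minimal cover of a set $R$ of rows,
then each $s\in S$ has a {\em private row} in $R$, that is, a row whose only $S$-column is $s$.

A {\em reflection} of a matrix is obtained by reversing the order of its rows, or its columns, or
both, or neither. Reflecting $F$ does not change the complexity of $\Cover(F)$. Note also that if
$F$ is a submatrix of $F'$, then $\Cover(F)$ is a special case of $\Cover(F')$.

A set of $1$'s is {\em increasing} if none of them is strictly above and strictly to the right of
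another. It is {\em decreasing} if none is strictly above and strictly to the left of another. It
is {\em monotone} if it is increasing or decreasing. A triple of $1$'s is {\em tight} if it fills
three consecutive positions of a column, or three positions of a block formed by two consecutive
rows and two consecutive columns. Tight triples are monotone.

A matrix is {\em tame} if it has at most two $1$'s, or has exactly three $1$'s and these form a
triple that is tight or not monotone. A tame matrix is {\em exceptional} if deleting its zero lines
leaves a reflection of $H$, and some zero line lies between two parallel non-zero lines.

For $k\ge1$, let $E_k$, $V_k$, $Z_k$, $H_k$ be obtained from $[1\ 1]$, $V$, $Z$, $H$ by inserting
$k$ zero rows between any two consecutive rows, and $k$ zero columns between any two consecutive
columns.

\begin{prp}\label{shape}
Every tame matrix $F$ has a reflection that is a submatrix of one of
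$\Gamma$, $U$, $E_k$, $V_k$, $Z_k$, $H$, $H_k$ surrounded by zero lines. The matrix $H_k$ is needed
only when $F$ is exceptional.
\end{prp}

\begin{proof}
A tight triple gives $\Gamma$ or $U$. Consider a triple that is not monotone. If two of its $1$'s
share a column, then the third is in another column and in a row strictly between theirs, which
gives $V$. If two share a row we get $H$ in the same way. Otherwise the triple forms one of the
four non-monotone permutations of length three, and these are the reflections of $Z$. Two $1$'s in
a common row fit into $E_k$, and any other set of at most two $1$'s fits into $V_k$.
\end{proof}

Our first tool is a standard consequence of bounded VC-dimension.

\begin{prp}\label{spread}
For every $F$ and $\varepsilon>0$ there are positive integers $K,L$ with the following property.
Let $M$ be $F$-free, let $S$ cover a set $R$ of rows, and suppose that no $K$ columns of $S$ cover
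$R$. Then there is a list of $L$ rows of $R$, with repetitions allowed, of which each column of $S$
covers at most $\varepsilon L$.
\end{prp}

\begin{proof}
We first bound the VC-dimension, by an argument from \cite{ffp}. Let $F$ be a $p\times q$ matrix,
and suppose that $2^d$ rows of $M$ show all possible patterns on some $d$ columns. By the
Sauer--Shelah lemma, any $s=1+\sum_{i<q}\binom di$ of these rows show all patterns on some $q$ of
the $d$ columns. If $2^d\ge sp\binom dq$, we can form $p\binom dq$ consecutive groups of $s$ rows,
and $p$ of the groups show all patterns on the same $q$ columns. Choosing the $i$-th row of $F$
from the $i$-th of these groups yields a copy of $F$. Hence $d$ is bounded. The same applies to the
transpose of $M$.

By the $\varepsilon$-net theorem \cite{hw}, the covering number of a set system of bounded
VC-dimension is bounded by a function of its fractional covering number. So for large $K$ the
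fractional covering number of $R$ by $S$ is at least $2/\varepsilon$. By linear programming
duality, there is a probability distribution on $R$ under which each column of $S$ covers mass at
most $\varepsilon/2$. By the Vapnik--Chervonenkis theorem \cite{vc}, a random sample of suitable
constant size $L$ approximates all these masses within $\varepsilon/2$, with positive probability.
\end{proof}

The second tool removes the surrounding zero lines. To {\em guess} an object means to try all
possibilities for it and keep the best result.

\begin{prp}\label{border}
Let $F'$ be obtained from $F$ by attaching a zero line on the outside. Then $\Cover(F')$ reduces in
polynomial time to polynomially many instances of $\Cover(F)$, each a submatrix of the input.
\end{prp}

\begin{proof}
Let $S$ be an inclusion-minimal optimal cover of an $F'$-free matrix. By reflection, the new line
is the first column or the first row. In the former case, guess the leftmost column $c$ of $S$.
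Delete the rows covered by $c$, the column $c$, and all columns to its left. What remains is
$F$-free and is covered by $S-c$.

In the latter case let $F$ have $q$ columns, and apply Proposition \ref{spread} to $F'$ and
$\varepsilon=1/(2q)$. If $|S|\le K$, guess $S$. Otherwise let $R$ be the shortest initial segment
of rows that no $K$ columns of $S$ cover. Guess a set $D\subseteq S$ of at most $K+1$ columns that
covers $R$, and a list as in the proposition. Delete the rows in $N(D)$, and all columns that cover
more than $\varepsilon L$ members of the list. The remaining rows are covered by $S\setminus D$.
Any $q$ remaining columns have a common zero in the list, and the list lies above all remaining
rows. So the remaining matrix is $F$-free.

In both cases we discard the guesses that do not leave an instance of $\Cover(F)$.
\end{proof}

The third tool is a general form of dynamic programming. Let $\X$ be a family of sets of rows with
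$\emptyset\in\X$, and let $\D$ be a family of sets of columns. The empty set has a
{\em derivation} of cost $0$. If
\[
X\subseteq N(D)\cup X_1\cup X_2,\qquad X,X_1,X_2\in\X,\quad D\in\D,
\]
then $D$ together with derivations of $X_1$ and $X_2$ is a derivation of $X$. Its cost is $w(D)$
plus the costs of the two derivations. Let $\val(X)$ be the least cost of a derivation of $X$.

\begin{prp}\label{dp}
In time polynomial in $|\X|$, $|\D|$ and the input size, one can find a cover of weight at most
$\val(X)$ for every $X\in\X$ that has a derivation.
\end{prp}

\begin{proof}
The columns used in a derivation of $X$ cover $X$. As the weights are non-negative, some cheapest
derivation repeats no set along a branch, and so has depth at most $|\X|$. For $i=1,\dots,|\X|$ in
turn, compute the cheapest derivations of depth at most $i$.
\end{proof}

\section{The main result}

We prove hardness first, and then give the three algorithms that Proposition \ref{shape} calls for.

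\begin{tm}\label{hard}
If $F$ is not tame, then $\Cover(F)$ is NP-hard, even with unit weights.
\end{tm}

We outline the proof. We use a single family of hard vertex cover instances, and order their
incidence matrices in five ways. Each ordering excludes certain configurations of $1$'s, and every
matrix that is not tame contains a reflection of an excluded configuration. The second ordering
resembles a construction in \cite{cg}. The last two are modelled on the staircases and spirals used
for permutation patterns in \cite{jk}.

\begin{proof}
Vertex cover is NP-hard for planar graphs of maximum degree three \cite{gj}. Given such a graph
$G_0$ without isolated vertices, draw it without crossings in an integer grid of polynomial size,
with edges following the grid lines \cite{tt}. Multiply all coordinates by $8$. On each edge choose
one of the stretched grid segments, and replace a unit segment at its middle by the other three
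sides of a unit square. The drawing still has no crossings, and each edge now has length $8j+2$ for
some $j\ge1$.

The {\em level} of a grid point $(x,y)$ is $x+y$. Regard the points of the drawing with even level
as vertices, and those with odd level as edges. This defines a graph $G$, in which each edge of
$G_0$ has become a path of length $4j+1\ge5$. Subdividing an edge twice increases the vertex cover
number by exactly one, so vertex cover is NP-hard for these graphs $G$.

Let $M$ be the incidence matrix of $G$, with a row for each edge and a column for each vertex. Its
covers are the vertex covers of $G$, and its $1$'s are the unit segments of the drawing. Each row
has two $1$'s, and no two rows share two columns. It suffices to order $M$ so that it avoids a
reflection of $F$.

\medskip\noindent{\bf Ordering A.} Order the columns arbitrarily, and the rows so that the position
of the last $1$ does not increase as we go down. Then
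\begin{itemize}
\item[(A)] no $1$ is strictly below and strictly to the right of two $1$'s of a row.
\end{itemize}

\noindent{\bf Ordering B.} Choose one edge of $G$ at each vertex of degree three. What remains is a
disjoint union of paths and cycles. In each of these cycles choose also the middle edge of one of
the paths that replaced an edge of $G_0$. The chosen edges form a matching, and the other edges
form disjoint paths. Order the columns along these paths, one path after another, so that each
unchosen edge joins consecutive columns. Put the matching rows on top, followed by the other rows
in order from right to left. A $1$ with another $1$ above it in its column is not in a matching
row. Therefore
\begin{itemize}
\item[(B1)] no $1$ is strictly below and strictly to the right of two $1$'s of a column;
\item[(B2)] if a column has three $1$'s, then the lower two are in consecutive rows;
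\item[(B3)] if a $1$ has another $1$ above it in its column, then the two $1$'s of its row are in
consecutive columns.
\end{itemize}

\noindent{\bf Ordering C.} List the rows along the paths that replaced the edges of $G_0$, one path
after another. Put the vertices of $G_0$ to the right of all other columns. No edge of $G$ joins two
vertices of $G_0$, so
\begin{itemize}
\item[(C)] if a $1$ has another $1$ to its right in its row, then its column has exactly two $1$'s,
and they are in consecutive rows.
\end{itemize}

\noindent{\bf Ordering D.} Let $\prec$ order the grid points by level, and within a level by the
first coordinate. Call the end of a unit segment with smaller level its {\em tail}, and the other
end its {\em head}. If two segments have tails $u\prec u'$, then their heads satisfy $v\preceq v'$.
Order the rows and the columns by $\prec$. The $1$'s whose tail is a row form an increasing set,
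and so do the other $1$'s. Hence
\begin{itemize}
\item[(D)] there is no decreasing triple of $1$'s in distinct rows and distinct columns.
\end{itemize}

\noindent{\bf Ordering E.} The left, top, right and bottom halves of the matrix consist of the
lines with level congruent to $0$, $1$, $2$ and $3$ modulo $4$, respectively. In each half, the
order $\prec$ runs from the border of the matrix towards its middle. Each quadrant contains the
segments whose tails lie in one residue class. Thus the $1$'s of the top left and bottom right
quadrants together form an increasing set, and the other $1$'s form a decreasing set.

\medskip\noindent{\bf Claim 1.} In Ordering E, any four $1$'s without a monotone triple form the
permutation $3142$. (A permutation lists the relative columns of the $1$'s from top to bottom.)

\medskip\noindent{\bf Proof of Claim 1.} Suppose that two of the four, $a$ above $b$, share a
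column. The other two lie in other columns, in rows strictly between $a$ and $b$. They are on
opposite sides of the column, since otherwise they would form a monotone triple with $a$ or with
$b$. Assume by symmetry that the column is in the left half, and let $c$ be the $1$ on its left. If
$c$ is in the top half, then $a,c$ are in the top left quadrant and are not increasing. If $c$ is in
the bottom half, then $b,c$ are in the bottom left quadrant and are not decreasing. Both are
impossible. The same argument excludes two $1$'s in a common row.

So the four $1$'s form a permutation without a monotone triple, that is, $2143$, $3412$, $2413$ or
$3142$. The first two are not unions of an increasing and a decreasing set. Suppose that
$p_1,p_2,p_3,p_4$, from top to bottom, form $2413$. The only such partition has $\{p_1,p_4\}$
increasing and $\{p_2,p_3\}$ decreasing. If $p_4$ were in the top left quadrant, then so would be
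$p_3$. Hence $p_4$ is in the bottom right quadrant. Similarly $p_1$ is top left, $p_2$ is top
right, and $p_3$ is bottom left. Now in the cyclic sequence $p_1,p_2,p_4,p_3$, the head of each
segment precedes the tail of the next in $\prec$. Since each tail precedes its own head, $\prec$
has a cycle, a contradiction.\qed

\medskip
We now choose an ordering for $F$, reflecting $F$ when necessary.

\medskip\noindent{\bf Case 1.} Some monotone triple of $F$ is not tight.

Three $1$'s in a row do not occur in $M$ at all. Three non-consecutive $1$'s in a column are
excluded by (B2). Suppose that two of the $1$'s share a row and two share a column. Then either the
two columns or the two rows involved are not consecutive, and we use (B3) or (C), respectively. If
two of the $1$'s share a row and the three columns are distinct, we use (A). If two share a column
and the three rows are distinct, we use (B1). If no two share a line, we use (D).

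\medskip\noindent{\bf Case 2.} All monotone triples of $F$ are tight.

Then $F$ has at least four $1$'s. If it has no monotone triple, we use Claim 1, noting that $2413$
is a reflection of $3142$. Otherwise $F$ has two vertically adjacent $1$'s, which we place at the
positions $(0,0)$ and $(1,0)$. Every other $1$ forms a monotone, and hence tight, triple with them.
Up to reflection, two further $1$'s occupy one of the following pairs of positions:
\[
\begin{array}{lll}
\{(-1,0),(2,0)\},&\{(-1,0),(1,1)\},&\{(0,-1),(0,1)\},\\
\{(0,-1),(1,1)\},&\{(0,1),(1,1)\},&\{(-1,0),(0,1)\}.
\end{array}
\]
Each of the first four produces a monotone triple that is not tight. The fifth gives two rows
sharing two columns, which does not occur in $M$. The sixth is excluded by (C).
\end{proof}

We turn to the algorithms. Let $S$ be an inclusion-minimal cover of a set $R$ of rows. A
{\em $d$-split} of $(R,S)$ is an interval $I$ of rows together with a partition
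$S=D\cup S_1\cup S_2$, such that $|D|\le d$, the set $D\cup S_1$ covers $R\cap I$, and the set
$D\cup S_2$ covers $R\setminus I$. We call $M$ {\em $d$-splittable} if for all such $R,S$, and all
$P\subseteq R$ with $|P|\ge4$, there is a $d$-split with $|P|/4\le|P\cap I|\le3|P|/4$.

The next proof uses the balancing argument familiar from the construction of tree decompositions.

\begin{lemma}\label{split}
For fixed $d$, a minimum weight cover of a $d$-splittable matrix can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $t=4d+4$. Let $\D$ consist of all sets of at most $t$ columns. Let $\X$ consist of all sets
$R\setminus N(W)$, where $R$ is a union of at most $t$ intervals and $W\in\D$. We prove the
following statement by induction on $|R|$.

\begin{quote}
Let $S$ be an inclusion-minimal cover of $R$, and let $W\subseteq S$. Suppose that some
$P\subseteq R$ with $|P|\le t$ contains the first row of each maximal interval of $R$, and a
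private row of each column of $W$. Then $\val(R\setminus N(W))\le w(S\setminus W)$.
\end{quote}
Applied to the set of all rows, an optimal $S$, and $W=\emptyset$, this proves the lemma by
Proposition \ref{dp}.

The conditions on $P$ ensure that $R\setminus N(W)\in\X$. If $|R|\le t$, then $|S|\le t$ and one
step suffices. Otherwise enlarge $P$ to size $t$ and take a $d$-split for it. Put $R_1=R\cap I$ and
$R_2=R\setminus I$. Both are smaller than $R$. Let $S_i'\subseteq D\cup S_i$ be an
inclusion-minimal cover of $R_i$, and let $W_i=S_i'\cap(W\cup D)$.

A column of $W_i\setminus D$ belongs to $S_i$, so its private row in $P$ belongs to $R_i$, and is
still private there. Add to $P\cap R_i$ a private row for each column of $D\cap S'_i$, and the
first row of the at most one maximal interval of $R_i$ that starts at a new place. We obtain at
most $3t/4+d+1=t$ rows, so the induction hypothesis applies to $R_i,S_i',W_i$. Finally,
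\[
R\setminus N(W)\subseteq N(D\setminus W)\cup(R_1\setminus N(W_1))\cup(R_2\setminus N(W_2)),
\]
and $D\setminus W$, $S_1'\setminus W_1$, $S_2'\setminus W_2$ are disjoint subsets of
$S\setminus W$.
\end{proof}

\begin{tm}\label{evz}
For each $k$, the problems $\Cover(E_k)$, $\Cover(V_k)$ and $\Cover(Z_k)$ are solvable in
polynomial time.
\end{tm}

\begin{proof}
We verify the hypothesis of Lemma \ref{split}. Let $R,S,P$ be as in the definition.

Suppose first that $M$ is $E_k$-free. This property does not depend on the order of the rows, so we
may sort them by the position of their first $1$. Let $I$ be the shortest initial interval
containing $\lfloor|P|/2\rfloor$ rows of $P$, and let $a$ be the column of the first $1$ in its
last row. Let $S_1$ consist of the columns of $S$ to the left of $a$, let $D$ consist of the next
$k$ columns of $S$ (or all that remain), and let $S_2$ be the rest. The rows of $R\setminus I$ are
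covered by $D\cup S_2$. A row of $I$ that is covered by $S_2$ but not by $D$ would contain $E_k$.
So this is a $k$-split.

Now suppose that $M$ is $V_k$-free or $Z_k$-free. For $r\in R$ let $\ell(r)$ be its leftmost
$S$-column.

\medskip\noindent{\bf Claim 2.} For each $r\in R$ there is a set $D_r\subseteq S$ of bounded size,
containing $\ell(r)$, such that no column $a\in S$ with $a<\ell(r)$ covers two rows of
$R\setminus N(D_r)$ on opposite sides of $r$.

\medskip\noindent{\bf Proof of Claim 2.} Put $b=\ell(r)$ and $h=2k+3$. Going up from $r$, cut the
rows of $R$ into consecutive blocks, each as short as possible subject to not being covered by any
$h$ columns of $S$. Stop after $k$ blocks, or with an incomplete block if the rows run out. Do the
same going down. Each block is covered by at most $h+1$ columns of $S$. Let $D'$ consist of these
covers, the column $b$, and the set $Q$ of the $k$ columns of $S$ immediately preceding $b$ (all of
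them, if there are fewer).

A row $r'\in R\setminus N(D')$ is separated from $r$ by $k$ complete blocks. Hence any $h$ columns
of $S$ have $k$ common zero rows between $r$ and $r'$. These supply the zero rows of all copies of
$V_k$ and $Z_k$ below. Note also that $r$ is zero in all columns of $S$ to the left of $b$.

If $M$ is $V_k$-free, take $D_r=D'$. Suppose that $a<b$ covers rows $r_1<r<r_2$ of
$R\setminus N(D')$. Then $a\notin D'$, so $a$ lies to the left of $Q$ and $|Q|=k$. The rows
$r_1,r,r_2$ and the columns $a,Q,b$ give a copy of $V_k$.

Let $M$ be $Z_k$-free. Let $S'$ be the set of columns of $S\setminus D'$ to the left of $b$. Fix a
private row $p(c)$ for each $c\in S'$, and note that $p(c)\notin N(D')$. Let $z$ be the leftmost
column of $S'$ with $p(z)<r$. Form $D_r$ by adding to $D'$ the column $z$, the $k$ columns of $S'$
after it, and the $k+1$ columns of $S'$ before it, as far as they exist. If there is no such $z$,
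add instead the last $k+1$ columns of $S'$. A column $a\in S'\setminus D_r$ lies to the left or to
the right of all the added columns.

Suppose that $a$ lies to the left and covers a row $r_1<r$ of $R\setminus N(D_r)$. Let $a'$ be the
last column of $S'$ before $z$, or the last column of $S'$ if $z$ does not exist. Then $p(a')>r$,
and $k$ added columns lie between $a$ and $a'$. These $k$ columns and $a,a',Q,b$, with the rows
$r_1,r,p(a')$, give a copy of $Z_k$.

Suppose that $a$ lies to the right and covers a row $r_2>r$ of $R\setminus N(D_r)$. Then $z$
exists, and $k$ added columns lie between $z$ and $a$. These $k$ columns and $z,a,Q,b$, with the
rows $p(z),r,r_2$, give a copy of $Z_k$.\qed

\medskip
Start with the interval $I$ of all rows. While $|P\cap I|>3|P|/4$, choose $r\in R\cap I$ with
$\ell(r)$ largest, and replace $I$ by a side of $I-r$ that contains the most rows of $P$. At the
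end $|P\cap I|\ge(3|P|/4-1)/2\ge|P|/4$. The final $I$ is delimited by one or two chosen rows $r$,
and each of them satisfies $\ell(x)\le\ell(r)$ for all $x\in R\cap I$. Let $D$ be the union of
their sets $D_r$, and put
\[
S_1=\{\ell(x):x\in(R\cap I)\setminus N(D)\},\qquad S_2=S\setminus(D\cup S_1).
\]
Then $D\cup S_1$ covers $R\cap I$. For a delimiting row $r$ we have $\ell(r)\in D$, so $r\in N(D)$
and all columns of $S_1$ are strictly to the left of $\ell(r)$. By Claim 2, no column of $S_1$
covers a row of $R\setminus(I\cup N(D))$. Hence $D\cup S_2$ covers $R\setminus I$.
\end{proof}

For $H$ we split along columns instead of rows. The exposed columns in the next proof are relatives
of the unskippable vertices of \cite{kp0} and the unsplittable pairs of \cite{akp}.

\begin{tm}\label{h}
The problem $\Cover(H)$ is solvable in polynomial time.
\end{tm}

\begin{proof}
Let $Y$ be a set of columns and $R$ a set of rows. A column $u\in Y$ is {\em exposed} in $Y$ for
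$R$ if no row of $R$ that is zero in $u$ has $1$'s in $Y$ on both sides of $u$.

\medskip\noindent{\bf Claim 3.} If a row $q$ has a $1$ in $Y$ and lies below all rows of $R$, then
some column of $Y$ covering $q$ is exposed in $Y$ for $R$.

\medskip\noindent{\bf Proof of Claim 3.} We use induction on $|R|$, the case $R=\emptyset$ being
trivial. Let $r$ be the lowest row of $R$. Choose $u\in Y$ that covers $q$ and is exposed in $Y$
for $R-r$. We may assume that $r$ is zero in $u$ and has $1$'s in $Y$ on both sides of $u$. Since
$M$ is $H$-free, on one of the two sides every column covering $r$ also covers $q$. By symmetry let
this be the left side.

Apply the induction hypothesis to $r$, $R-r$ and $Y'=\{y\in Y:y\le u\}$. We obtain a column $u'<u$
that covers $r$, and hence $q$, and is exposed in $Y'$ for $R-r$. Suppose that a row of $R-r$ is
zero in $u'$ and has $1$'s in columns $x<u'<y$ of $Y$. By the choice of $u'$, this row is zero in
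$u$ and $y>u$. This contradicts the choice of $u$. So $u'$ is exposed in $Y$ for $R$.\qed

\medskip
For each row $q$ we list the columns covering $q$ as follows. Start with the set $Y$ of all
columns. Repeatedly find a column of $Y$ that covers $q$ and is exposed in $Y$ for the rows above
$q$, append it to the list, and delete it from $Y$. Consider the moment when $u$ is appended. Each
row above $q$ that is zero in $u$ is put in $\mathrm{Right}(q,u)$ if it has a $1$ in $Y$ to the
right of $u$, and in $\mathrm{Left}(q,u)$ otherwise.

Let $\X$ consist of $\emptyset$, the set of all rows, the sets $\mathrm{Left}(q,u)$ and
$\mathrm{Right}(q,u)$, and their pairwise intersections. Let $\D$ consist of the single columns.

Fix an optimal cover $S$, and let $u(q)$ be the first column of $S$ in the list of $q$. When
$u=u(q)$ is appended we have $S\subseteq Y$. Since $u$ is exposed, every row above $q$ that is not
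covered by $u$ has all its $S$-columns on one side of $u$, and the sets $\mathrm{Left}(q,u)$ and
$\mathrm{Right}(q,u)$ tell us which side.

For $u<u'$ in $S\cup\{\pm\infty\}$, let $X(u,u')$ be the set of rows all of whose $S$-columns lie
strictly between $u$ and $u'$. Call the pair {\em good} if each of $u,u'$ is infinite or equals
$u(q)$ for some row $q$ below all rows of $X(u,u')$. For a good pair $X(u,u')\in\X$, by the previous
paragraph.

Suppose that the pair is good and $X(u,u')\ne\emptyset$. Let $p$ be the lowest row of $X(u,u')$,
and let $v=u(p)$. Then $u<v<u'$, the pairs $(u,v)$ and $(v,u')$ are good, and
\[
X(u,u')\subseteq N(\{v\})\cup X(u,v)\cup X(v,u').
\]
By induction, $\val(X(u,u'))$ is at most the weight of the columns of $S$ strictly between $u$ and
$u'$. Taking the pair $(-\infty,\infty)$ and applying Proposition \ref{dp} completes the proof.
\end{proof}

\begin{tm}\label{hk}
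For each $k$, the problem $\Cover(H_k)$ is solvable in time $n^{O(\log^2n)}$, times a polynomial in
the size of the weights.
\end{tm}

The idea is that a list from Proposition \ref{spread} acts as a fence, which the rows above it
cannot cross. Halving a fence $O(\log n)$ times gives an exact cut, and two cuts divide the
instance in a balanced way.

\begin{proof}
Put $g=3k+1$ and $\varepsilon=1/(4g(g+1))$, and take $K,L$ from Proposition \ref{spread}.

\medskip\noindent{\bf Claim 4.} Let $q_1,\dots,q_L$ be a list of rows, and let $Y$ be the set of
columns covering at most $\varepsilon L$ of them. Let $c_j\in Y$ cover $q_j$ for each $j$, and let
the column interval $J$ contain $c_j$ for at least $L/2$ indices $j$. Then no row $r$ that lies
above the list and is zero in all $c_j$ has $1$'s in $Y$ on both sides of $J$.

\medskip\noindent{\bf Proof of Claim 4.} Suppose that $x,y\in Y$ are such columns. Choose $g$
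indices independently and uniformly among those with $c_j\in J$. A fixed column of $Y$ covers a
chosen row with probability at most $2\varepsilon$, and $2\varepsilon g(g+1)<1$. So for some
choice, the $g$ rows $q_j$ are zero in $x$ and $y$, and form a permutation matrix with their $g$
columns $c_j$. The top $k$ of these rows will serve as zero rows. Among the other $2k+1$, let $q$
be the one whose column is the median. The row $r$, the $k$ zero rows and $q$, with the columns
$x,y$ and these $2k+1$ columns, form $H_k$.\qed

\medskip
Fix an optimal cover $S$. For a set $R$ of rows and a column interval $J$, let $\kappa(R,J)$ be the
least number of columns of $S$ needed to cover those rows of $R$ that have an $S$-column in $J$.
Let $R_\tau$ be the set of rows $r\ge\tau$. A {\em short description} of an object is a list of
$O(\log n)$ indices from which a fixed procedure computes the object in polynomial time, given $M$
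but not $S$.

\medskip\noindent{\bf Claim 5.} Suppose that $\kappa(R_\tau,J)>K$. Then there are a column $z\in J$
and a set $D\subseteq S$ such that each row $r<\tau$ outside $N(D)$ has either all its $S$-columns
at most $z$, or all greater than $z$. Moreover $z$, $D$ and this partition of the rows have a short
description.

\medskip\noindent{\bf Proof of Claim 5.} Start with $R^0=R_\tau$ and $J^0=J$, and suppose that
$\kappa(R^i,J^i)>K$. Apply Proposition \ref{spread} to the rows of $R^i$ with an $S$-column in
$J^i$. We get a list $q_1,\dots,q_L$, and a set $Y^i\supseteq S$ as in Claim 4. Choose an
$S$-column $c_j\in J^i$ of each $q_j$. The interval $J^i$ has at least two columns, since $K\ge1$.
Cut it into two nearly equal halves, and let $J^{i+1}$ be a half containing $c_j$ for at least
$L/2$ indices.

Let $R^{i+1}$ be the shortest interval of rows immediately above $R^i$ with
$\kappa(R^{i+1},J^{i+1})>K$. If there is none, let $R^{i+1}$ consist of all rows above $R^i$, and
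make this the last round. In either case $\kappa(R^{i+1},J^{i+1})\le K+1$. Add a corresponding
cover, and the columns $c_j$, to $D$.

There are $O(\log n)$ rounds. Let $z$ be a column of the last interval. A row
$r\in R^{i+1}\setminus N(D)$ has no $S$-column in $J^{i+1}$. By Claim 4, it has $1$'s in $Y^i$ on
only one side of $J^{i+1}$. All its $S$-columns are on that side, and $z\in J^{i+1}$. So the
intervals, the lists, $D$ and $z$ determine the partition.\qed

\medskip\noindent{\bf Claim 6.} Let $M$ have $m\ge2$ columns. There are a column interval $J$ with
$m/4\le|J|\le3m/4$ and a set $D\subseteq S$ such that each row outside $N(D)$ has all its
$S$-columns in $J$, or none. Moreover $J$, $D$ and this partition of the rows have a short
description.

\medskip\noindent{\bf Proof of Claim 6.} Call a column interval {\em long} if it has
$\lceil m/2\rceil$ columns. If $\kappa(R_1,J)\le2K+2$ for a long $J$, take this $J$ and let $D$ be
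the corresponding cover. Otherwise let $\tau$ be the largest row such that $\kappa(R_\tau,J)>2K+2$
for all long $J$, and write $\kappa(J)=\kappa(R_\tau,J)$. By the maximality of $\tau$, some long
$J^*$ has $\kappa(J^*)\le2K+3$.

The function $\kappa$ is monotone and subadditive, and is at most $1$ on single columns. So we can
divide the columns greedily into consecutive cells with $\kappa=K+1$, possibly followed by a last
cell with $\kappa\le K$. In each cell with $\kappa=K+1$, cut the columns immediately after the
column $z$ of Claim 5. Each resulting piece lies within two consecutive cells. Hence it has
$\kappa\le2K+2$, and therefore fewer than $m/2$ columns.

The union of the pieces meeting $J^*$ has at least $m/2$ columns, and has $\kappa\le6K+7$. Let $J$
be the shortest initial run of these pieces with at least $m/4$ columns. Then $|J|\le3m/4$. Let $D$
consist of a cover attaining $\kappa(J)$, and of the sets from Claim 5 for the at most two cuts at
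the ends of $J$. The rows of $R_\tau\setminus N(D)$ have no $S$-column in $J$. The remaining rows
outside $N(D)$ are classified by the cuts.\qed

\medskip
The algorithm tries all $n^{O(\log n)}$ short descriptions with $m/4\le|J|\le3m/4$. For each, it
takes $D$, recursively covers the first class of rows by columns in $J$, and recursively covers the
second class by columns outside $J$. It discards the description if either task is infeasible. Both
subproblems are $H_k$-free. For the description of Claim 6, they are solved by the two disjoint
parts of $S\setminus D$, so the result is optimal. The depth of the recursion is $O(\log n)$.
\end{proof}

The problem $\Cover(U)$ is a minimum weight edge cover problem, which is solvable in polynomial
time by matching techniques \cite{sch}. Together with Propositions \ref{shape} and \ref{border},
and Theorems \ref{gamma}, \ref{hard}, \ref{evz}, \ref{h} and \ref{hk}, this gives our
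classification.

\begin{tm}\label{main}
Let $F$ be any $0,1$-matrix.
\begin{description}
\item{(i)} If $F$ is tame and not exceptional, then $\Cover(F)$ is solvable in polynomial time.
\item{(ii)} If $F$ is exceptional, then $\Cover(F)$ is solvable in quasi-polynomial time.
\item{(iii)} If $F$ is not tame, then $\Cover(F)$ is NP-hard, even with unit weights.\qed
\end{description}
\end{tm}

\begin{cor}
Let $F$ have no zero row or column. Then $\Cover(F)$ is solvable in polynomial time if $F$ is a
reflection of one of $[1]$, $[1\ 1]$, $[1\ 1]^T$, $I_2$, $U$, $\Gamma$, $V$, $Z$, $H$, and is
NP-hard otherwise.\qed
\end{cor}

\section{Domination in strong comparability graphs}

We write $N[D]$ for the closed neighbourhood of a set $D$ of vertices, and $[t,t']$ for an interval
of vertices.

\begin{tm}\label{dom}
A minimum weight dominating set of a strong comparability graph, with non-negative weights, can be
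found in polynomial time.
\end{tm}

In the proof, we assign to each vertex a candidate dominator in an order-reversing way, and sweep
the ordering from both ends. The difficulty lies in the chosen vertices that dominate others but
are dominated only by themselves. We show that the relevant sets of such vertices come from a list
of polynomial size.

\begin{proof}
The proof of the main theorem of \cite{hhl}, applied to the complement, constructs in polynomial
time an ordering of the vertex set $\Omega=\{1,\dots,n\}$ for which the adjacency matrix $A$ is
$I_2$-free. Recall that $A$ is symmetric with zero diagonal.

For each $a\in\Omega$ define a lexicographic linear order on $\Omega$. We put $u\succ_av$ if the
last row $r\le a$ in which the columns $u,v$ differ has its $1$ in column $u$, or if there is no
such row and $u>v$. For columns $u<v$, all rows with entries $01$ precede all rows with entries
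$10$. Hence, for $u<v$, we have $u\succ_av$ if and only if some row $r\le a$ has entries $10$. It
follows that
\begin{equation}\label{order}
\begin{gathered}
\text{if $A(r,u)=1$ and $A(r,v)=0$, and either $u<v$ and $r\le a$,}\\
\text{or $u>v$ and $r\ge a$, then $u\succ_av$.}
\end{gathered}
\end{equation}

Fix an optimal dominating set $S$, and let $f(a)$ be the $\succ_a$-largest element of $S$. The
function $f$ is non-increasing, since for $u<v$ the relation $u\succ_av$ persists as $a$ grows. If
$a$ has a neighbour in $S$, then $f(a)$ is one. Let $T\subseteq S$ be the set of vertices with no
neighbour in $S$. Let $C\subseteq S$ be the image of $f$, and let $B=T\cap C$.

\medskip\noindent{\bf Claim 7.} Without knowing $S$, one can compute a family $\mathcal B$ of
polynomial size that contains $\emptyset$, and contains $B\cap[t,t']$ whenever $t\le t'$ are in $B$
and some vertex $a$ satisfies
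\[
\text{(i) } f(a)=t \text{ and } a\le f(t'),\qquad\text{or}\qquad
\text{(ii) } f(a)=t' \text{ and } a\ge f(t).
\]

\noindent{\bf Proof of Claim 7.} Put $b=f(a)$, so that $b\in T$. Let $v\in[t,t']\setminus T$ and
$r=f(v)$. Then $A(r,v)=1$, and $A(r,b)=0$ because $r\in S$. In case (i) we have $v>b$ and
$r\ge f(t')\ge a$. In case (ii) we have $v<b$ and $r\le f(t)\le a$. In both cases $v\succ_ab$ by
(\ref{order}). On the other hand, every $v\in S$ satisfies $b\succeq_av$. Therefore
\[
S\cap[t,t']=T\cap[t,t']=\{v\in[t,t']:b\succeq_av\}.
\]
This set is determined by $t,t',a,b$. On the interval $f^{-1}([t,t'])$, the values of $f$ can be
computed from this set, and they make up $C\cap[t,t']=B\cap[t,t']$. So it suffices to try all
choices of $t,t',a,b$ and of the two ends of that interval.\qed

\medskip
Let $\X$ consist of $\Omega$, $\emptyset$, and all sets $((I\setminus B')\cup B'')\setminus N[c]$,
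where $I$ is an interval, $B',B''\in\mathcal B$, and $c\in\Omega$. For all $X,X'\in\X$ and every
set $D$ of at most two vertices, introduce an arc from $X$ to $X'$ of length
\[
w(D)+w\bigl(X\setminus(X'\cup N[D])\bigr).
\]
The vertices paid for along a path from $\Omega$ to $\emptyset$ form a dominating set. Thus a
shortest path solves the problem, provided that some path has length at most $w(S)$.

The vertices $x$ with $x\le f(x)$ form an initial interval $[1,z]$. For these $x$ define
\begin{gather*}
I_x=\{v\ge x:f(v)\ge x\},\qquad J_x=[x,f(x)],\qquad C_x=(C\cap J_x)\setminus\{f(x)\},\\
X_x=\bigl((I_x\setminus B)\cup(B\cap J_x)\bigr)\setminus N[f(x)].
\end{gather*}
Let all four sets be empty for $x=z+1$. Each $I_x$ is an interval, and both the sets $I_x$ and the
sets $C_x$ shrink as $x$ grows.

\medskip\noindent{\bf Claim 8.} Each $X_x$ belongs to $\X$.

\medskip\noindent{\bf Proof of Claim 8.} Let $x\le z$. It suffices to show that
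$B'=B\cap(I_x\setminus J_x)$ and $B''=B\cap(J_x\setminus I_x)$ are in $\mathcal B$. Both intervals
$I_x,J_x$ begin at $x$, so each of these sets is empty or has the form $B\cap[t,t']$, with $t,t'$
its least and greatest elements.

For $B'$ we have $t>f(x)$. Any $a$ with $f(a)=t$ therefore satisfies $a<x\le f(t')$, and (i) holds.
For $B''$ we have $t'\le f(x)$, so we can choose $a\ge x$ with $f(a)=t'$. As $f(t)<x\le a$,
condition (ii) holds.\qed

\medskip
We have $X_1=\Omega\setminus N[f(1)]$, so there is an arc from $\Omega$ to $X_1$ of length
$w(f(1))$. For $x\le z$, go from $X_x$ to $X_{x+1}$ using $D_x=C_x\setminus C_{x+1}$. Every element
of $C_x$ is at most $f(x+1)$, so $D_x\subseteq\{x,f(x+1)\}$.

Consider a vertex $v\in X_x\setminus(X_{x+1}\cup N[D_x])$. We show that $v\in T\setminus C$ and
$v\in I_x\setminus I_{x+1}$. First, $v\notin N[f(x)]$. If $x<z$, then also $v\notin N[f(x+1)]$,
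since $f(x+1)$ either equals $f(x)$ or lies in $D_x$. So if $v\in B$, then
$v\in J_x\setminus J_{x+1}$ and $v\ne f(x)$, which gives $v\in D_x$, a contradiction. Hence
$v\notin B$ and $v\in I_x\setminus I_{x+1}$. Suppose that $v\notin T$. Then $f(v)$ is adjacent to
$v$, so $f(v)\ne f(x)$. Thus $v>x$ and $f(v)\in C_x$. Since $v\notin I_{x+1}$, we get
$f(v)\notin C_{x+1}$, that is, $f(v)\in D_x$. This is again a contradiction. So
$v\in T\setminus B=T\setminus C$.

The sets $\{f(1)\},D_1,\dots,D_z$ partition $C$, and the sets $I_x\setminus I_{x+1}$ are pairwise
disjoint. Hence our path has length at most $w(C)+w(T\setminus C)\le w(S)$.
\end{proof}

\section{Concluding remarks and open problems}

For symmetric matrices the exceptional case disappears. A symmetric $F$-free matrix also avoids the
transpose of $F$, and the transpose of an exceptional matrix is tame and not exceptional. This
extends the situation for strongly chordal graphs from $\Gamma$ to every tame matrix.

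\begin{cor}\label{sym}
Let $F$ be tame. Given a reflexive graph with an ordering for which its adjacency matrix is
$F$-free, a minimum weight dominating set can be found in polynomial time. The same holds for total
domination in irreflexive graphs.\qed
\end{cor}

A hypergraph with ordered vertices is {\em ABAB-free} if there are no edges $A,B$ and vertices
$a<b<a'<b'$ with $a,a'\in A\setminus B$ and $b,b'\in B\setminus A$. These are the hypergraphs
defined by pseudo-disks with a common point \cite{akp}. Write the edges as rows, sorted so that the
first difference between any two rows has its $1$ in the lower row. As observed in \cite{kp}, the
matrix is then $H$-free, since a copy of $H$ together with the first difference of its two rows
would be a forbidden alternation. So Theorem \ref{h} has the following consequence.

\begin{cor}
Given an ABAB-free hypergraph with its vertex ordering, a minimum weight hitting set can be found in
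polynomial time.\qed
\end{cor}

The proof of Theorem \ref{hard} never uses the $0$'s of $F$. Hence the problem stays NP-hard under
the stronger requirement that $M$ avoid every matrix obtained from $F$ by changing some $0$'s into
$1$'s.

One question separates Theorem \ref{main} from a dichotomy between P and NP-hardness for all $F$.

\begin{prob}
Is $\Cover(H_k)$ solvable in polynomial time for every $k$?
\end{prob}

In $\Cover(F)$ the ordering is part of the input. Finding one can be hard: for example, recognizing
ABAB-free hypergraphs is NP-complete \cite{dkps}.

\begin{prob}
For which tame $F$ can covering be solved in polynomial time when an $F$-free ordering is known to
exist, but is not given?
\end{prob}

The converse of Corollary \ref{sym} fails. A reflexive graph with an $I_k$-free adjacency matrix
has no independent set of size $k$, and so has a dominating set of size less than $k$. The
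classification for graphs therefore has a different answer.

\begin{prob}
For each $F$, determine the complexity of domination for graphs given with an ordering whose
adjacency matrix is $F$-free, in both the reflexive and the irreflexive case.
\end{prob}

\end{document}
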